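\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{num}[equation]{}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\EL}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Vin}{\mathrm{Vin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
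\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RGC}{\mathrm{R}\Gamma_{\mathrm{c}}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Gd}{\check G}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[Galois periods of automorphic sheaves]
{On Galois periods of automorphic sheaves\\ for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X'\to X$ be a double cover of curves, possibly ramified, and let $H$ be a quasi-split reductive group scheme over $X$ that splits over $X'$. We compute the cohomology of $\Bun_H$ with coefficients in the automorphic sheaf of an irreducible local system $E$ on $X'$. It is a sum of exterior algebras, one for each class of conjugate self-dualities of $E$ that are split at the ramification points. Changing the equivariant structure of the bundles at those points multiplies the answer by the size of a Weyl group orbit. For \'etale covers over $\CC$ we extend the nonvanishing criterion to reducible $E$. This generalizes and refines Liu's theorem on $\GL_n$ and \'etale covers.
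\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{num}
{\em Classical point of view: Galois periods.} Let $F'/F$ be a quadratic extension of global fields and $H$ a quasi-split reductive group over $F$. The Galois period of a cusp form on $H(\mathbb A_{F'})$ is its integral over $H(F)\backslash H(\mathbb A_F)$, modulo the split center. For $\GL_n$ it detects a pole of the Asai $L$-function \cite{Fl}, and for unitary groups it detects quadratic base change \cite{Ja}. Prasad \cite{Pr} proposed a common explanation, formulated over local fields. Distinction should be governed by the extensions of the Langlands parameter from $F'$ to $F$, where the $L$-group over $F$ is twisted by the Chevalley involution.

Liu \cite{Liu} established the sheaf-theoretic form of the first example. He considered an \'etale double cover of curves and an irreducible local system of rank $n$ upstairs. He showed that its automorphic sheaf has nonzero cohomology along the bundles coming from the base exactly when its Asai local system has a nonzero section. The proof unfolds along the mirabolic subgroup, so it is tied to $\GL_n$. Here we treat all reductive groups, allow the cover to ramify, and compute the cohomology in every degree.
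\end{num}

\begin{num}
{\em Geometrization and Main Theorem.} Let $k$ be an algebraically closed field of characteristic different from $2$. Let $\mu:X'\to X$ be a morphism of degree $2$ between connected smooth projective curves over $k$, with involution $\sigma$. Write $R\subset X'$ for the ramification locus, $r=|R|$, and $g,g'$ for the genera. We assume $g'\geq2$.

Let $G$ be a pinned connected reductive group with maximal torus $T$, Weyl group $W$ and positive roots $\Phi^+$. Let $\epsilon$ be a pinned automorphism with $\epsilon^2=1$, and take $\epsilon=1$ if $r>0$. Descent along $\sigma\epsilon$ gives a reductive group scheme $H$ over $X$, which is constant when $\epsilon=1$. Pullback of bundles is an affine morphism
\[
\mu_H:\Y=\Bun_H(X)\longrightarrow\Y'=\Bun_G(X').
\]
The components $\Y^\gamma$ of $\Y$ are indexed by the characters $\gamma$ of $\Gamma=Z(\Gd)^\epsilon$ \cite{He}.

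Let $\theta$ be a Chevalley involution of $\Gd$ that inverts $\check T$ and commutes with $\epsilon$, and put $c=\theta\epsilon$. A {\em lift} of a $\Gd$-local system $E$ on $X'$ is an involutive isomorphism $u:E\to\sigma^*E^c$. It is {\em admissible} if it induces a split involution of $\check\fg$ at each point of $R$. Let $\mathrm{Lift}(E)$ be the set of admissible lifts; the group $\Gamma$ acts freely on it. The Asai sheaf $\As(E,u)$ is the $(-1)$-eigensheaf of $u$ in $\mu_*\ad E$. These notions are discussed in Section \ref{sec:lifts}. Put
\begin{gather*}
N=\dim\Y=(g-1)\dim G,\qquad N'=\dim\Y',\qquad z=\dim\Gamma,\\
d=N+\tfrac r2|\Phi^+|+z,\qquad q=N+z+d-N'.
\end{gather*}

For irreducible $E$, let $\Aut_E$ be the Whittaker-normalized Hecke eigensheaf on $\Y'$, shifted to be perverse. We use $\ell$-adic sheaves, or $\mathcal D$-modules if $k=\CC$. In characteristic $p>0$ we impose the standing hypotheses of \cite{GR}, namely those of \cite[\S\S14.4.1, D.1.1]{AGKRRV}. For a given $G$ they exclude finitely many $p$.

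\begin{maintheorem}
Let $E$ be an irreducible $\Gd$-local system on $X'$. In positive characteristic, assume $\Aut_E\neq0$. For every $\gamma$, there is an isomorphism of graded vector spaces
\begin{multline*}
\HH^*_{\mathrm c}(\Y^\gamma,\mu_H^*\Aut_E)\\
\simeq\bigoplus_{u\in\mathrm{Lift}(E)/\Gamma}\ \bigoplus_{j=0}^{2d}
\wedge^j\HH^1(X,\As(E,u))[j-q]\otimes\HH^*_{\mathrm c}(B\Gm^z).
\end{multline*}
The set $\mathrm{Lift}(E)/\Gamma$ is finite, and each $\HH^1$ has dimension $2d$. In particular, the period is nonzero if and only if $E$ has an admissible lift.
\end{maintheorem}

In positive characteristic, $\Aut_E\neq0$ is proved for $\GL_n$ in \cite{GR}. The preprint \cite{OA} obtains it for general $G$ when $k=\overline{\mathbb F}_p$, or when $p$ is very good and prime to $|W|$.

\begin{corollary}\label{cor:intro}
Let $G=\GL_n$ and let $E$ be irreducible.

(1) For $H=\GL_n$ and any $\mu$, the period is nonzero if and only if $E$ is conjugate orthogonal. There is then one summand, and $\As(E,u)$ is the usual Asai sheaf.

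(2) For $H=\mathrm U_n$ and \'etale $\mu$, the period is nonzero if and only if $E\simeq\mu^*E_1$ for a local system $E_1$ on $X$. There is then one summand, and $\As(E,u)=\End(E_1)\otimes L_\mu$, where $L_\mu$ is the sign local system of $\mu$.
\end{corollary}

For \'etale $\mu$, the criterion in (1) is Liu's. His version twisted by $L_\mu$ follows on tensoring $E$ with a local system of rank one.
\end{num}

\begin{num}
{\em Two extensions.} When $r>0$, the stack $\Y$ is only part of the fixed locus of $\sigma$ on $\Y'$. For $\kappa=(\kappa_y)\in T[2]^R$, let $\Y_\kappa$ classify the $\sigma$-equivariant $G$-bundles on which $\sigma$ acts at $y\in R$ by a conjugate of $\kappa_y$. Higher multiplicities appear on these stacks.

\begin{theorem}\label{the:types}
Suppose that $\epsilon=1$ and that $G$ has simply connected derived group. Let $E$ be as in Main Theorem and put $m(\kappa)=\prod_{y\in R}|W\kappa_y|$. For every component $\Y_\kappa^\gamma$ of $\Y_\kappa$,
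\[
\HH^*_{\mathrm c}(\Y^\gamma_\kappa,\Aut_E)[\dim\Y_\kappa]\simeq
\HH^*_{\mathrm c}(\Y^0,\mu_H^*\Aut_E)[N]^{\oplus m(\kappa)}.
\]
\end{theorem}

The factor $|W\kappa_y|$ is the size of a discrete series packet for the real form with Cartan involution $\kappa_y$.

Over $\CC$, the geometric Langlands equivalence attaches an eigensheaf $\Aut_E$ to every local system, reducible or not; see \ref{num:inputs}. It need not be constructible, so we use the Verdier dual form of the period.

\begin{theorem}\label{the:red}
Let $k=\CC$ and let $\mu$ be \'etale. If $g=2$, assume that $G$ has no simple factor of type $A_1$. For every $\Gd$-local system $E$ on $X'$ and every $\gamma$, we have $\RG(\Y^\gamma,\mu_H^!\Aut_E)\neq0$ if and only if $E$ has a lift.
\end{theorem}
\end{num}

\begin{num}
{\em Spectral calculation.} All these results come from a statement in families over $k=\CC$. Fix $x_0\in X-\mu(R)$, and let $D\simeq\Gm^z$ be the maximal split quotient torus of $H$. Let $\Y^\sharp\to\Y$ be the torsor of trivializations at $x_0$ of the induced $D$-bundle, and let $f:\Y^\sharp\to\Y'$ be the composite with $\mu_H$. Applying the Langlands functor $\LL$ of \ref{num:inputs}, we set
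\[
\Q=\LL(f_!\CC)=\bigoplus_\gamma\Q^\gamma .
\]
Let $\LS^{\irr}$ be the classical stack of irreducible local systems on $X'$. Let $\Z^\circ$ classify such local systems together with an admissible lift, and let $i:\Z^\circ/\Gamma\to\LS^{\irr}$ be the forgetful map.

\begin{theorem}\label{the:spec}
For each $\gamma$ there is a line bundle $\M^\gamma$ on $\Z^\circ/\Gamma$ such that $\Q^\gamma|_{\LS^{\irr}}\simeq i_*\M^\gamma[-q]$.
\end{theorem}

A Hecke symmetry shows that $\Q$ is supported on the local systems with a lift, a locus of codimension at least $2d$. A microlocal estimate shows that its fibres lie in an interval of degrees of length $2d$. Because these two numbers agree, $\Q$ comes from a vector bundle on the stack of lifts, and only admissible lifts contribute. No local analysis at $R$ is needed for this. The rank is then computed on opers.
\end{num}

\begin{num}
{\em Connection with earlier work.} Besides \cite{Liu}, the closest predecessor is Lysenko's computation \cite{Ly}, in formal families, of the scalar product of automorphic sheaves for $\GL_n$. That is the case of a split cover. Theorem \ref{the:spec} has the shape predicted by Ben-Zvi, Sakellaridis and Venkatesh \cite{BZSV}, whose conjectures were verified for other periods by Feng and Wang \cite{FW}.

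Chen and Wang \cite{CW} treat the Gross--Prasad period over the neutral component of the irreducible locus. They prove local freeness by an Atiyah class argument, and find the rank by passing to the classical limit of the construction of \cite{BD}, a method related to \cite{FR}. Our rank calculation is of the same kind. They also suggest singular opers for the other component and \cite{GR} for positive characteristic, and we use both devices. Our comparison of amplitude with codimension is modelled on Mumford's treatment of the Poincar\'e bundle \cite[\S13]{Mu}. The regluing in Lemma \ref{lem:boundary} adapts a standard argument on Drinfeld compactifications; see \cite{BG,Ch}.

We do not determine $\Q$ itself along the reducible locus, nor whether $\M^\gamma$ is trivial. Ramified nonsplit groups are not treated. Liu's theorem also holds in the small characteristics that we exclude.
\end{num}

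\begin{num}
{\em Structure of the paper.} Section \ref{sec:lifts} describes the stack of lifts. Section \ref{sec:steps} deduces Main Theorem over $\CC$ from Theorem \ref{the:spec}, and reduces the latter to three propositions. These are proved in Sections \ref{sec:hecke}, \ref{sec:amp} and \ref{sec:opers}. Theorems \ref{the:types} and \ref{the:red} are proved in Sections \ref{sec:types} and \ref{sec:red}. Section \ref{sec:charp} passes to other ground fields.
\end{num}

\begin{num}
{\em Notations and Conventions.} Until Section \ref{sec:charp} we take $k=\CC$, unless stated otherwise, and we use the Riemann--Hilbert correspondence freely. Functors are derived. A local system is irreducible if it has no reduction to a proper parabolic subgroup. A theta characteristic on $X'$ identifies half-twisted $\mathcal D$-modules with ordinary ones.

We write $G_0$ for the simply connected cover of the derived group of $G$. A subscript $0$ marks objects attached to $G_0$; for instance, $E_0$ is the adjoint local system of $E$. The line bundle $\K$ on $X$ is defined by $\mu_*\Omega_{X'}=\Omega_X\oplus\K$. It has degree $g'-1=2g-2+r/2$.
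\end{num}

\section{Lifts and Asai sheaves}\label{sec:lifts}

\begin{num}
{\em Lifts.} Put $E^\dagger=\sigma^*E^c$, where $E^c$ is the pushout of $E$ by $c$. Then $E^{\dagger\dagger}=E$.

\begin{definition}
A {\em lift} of $E$ is an isomorphism $u:E\to E^\dagger$ with $u^\dagger u=\mathrm{id}$.
\end{definition}

A lift makes $\ad E$ equivariant under $\sigma$. At $y\in R$ it therefore gives an involution $u_y$ of $\check\fg$. The Iwasawa decomposition shows that $\dim\check\fg^{u_y}\geq|\Phi^+|$. Equality holds exactly when $u_y$ is {\em split}, that is, equal to $-1$ on some Cartan subalgebra.

Let $\LS$ be the classical stack of $\Gd$-local systems on $X'$, and $\Z$ the classical stack of pairs $(E,u)$. The map $\Z\to\LS$ is affine. Let $\Z^{\irr}$ be the preimage of $\LS^{\irr}$; it contains $\Z^\circ$ as an open and closed substack. Since $c$ acts on $Z(\Gd)$ by $\zeta\mapsto\epsilon(\zeta)^{-1}$, two lifts of $E$ induce the same lift of $E_0$ exactly when they differ by $\Gamma$.

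\begin{lem}\label{lem:lifts}
(1) For irreducible $E$ we have $\dim\HH^1(X,\As(E,u))\geq2d$, with equality if and only if $u$ is admissible.

(2) The stacks $\LS^{\irr}$ and $\Z^{\irr}$ are smooth. The map $\Z^{\irr}/\Gamma\to\LS^{\irr}$ is finite and unramified, with normal space $\HH^1(X,\As(E,u))$.

(3) The map $\Z\to\Z_0$ is smooth.
\end{lem}
\begin{proof}
(1) The Euler characteristic of $\As(E,u)$ is $-2N-\sum_y\dim\check\fg^{u_y}$. Both $\HH^0(X',\ad E)$ and $\HH^2(X',\ad E)$ are the center of $\check\fg$, on which $c=-\epsilon$. Hence $h^0=h^2=z$ and $h^1=2N+2z+\sum_y\dim\check\fg^{u_y}$.

(3) An isogeny does not change infinitesimal deformations. So a deformation of $(E,u)$ consists of deformations of its adjoint and abelian parts, and the abelian part is unobstructed.

(2) The same splitting, with $\HH^2(X',\ad E_0)=0$, gives smoothness. The tangent complex of $\Z^{\irr}$ is the invariant part of that of $\LS^{\irr}$, and the anti-invariant part of $\HH^0(X',\ad E)$ is $\mathrm{Lie}\,\Gamma$. So the map is unramified with the stated normal space.

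Irreducible adjoint local systems are stable, so $\mathrm{Isom}(E_0,E_0^\dagger)$ is finite over the base of any family. A point of it comes from a lift under three conditions. A certain $Z(\Gd)$-local system must be trivial; the resulting $u$ must have $u^\dagger u$ central; and the class of $u^\dagger u$ in the finite group $\HH^2(\langle c\rangle,Z(\Gd))$ must vanish. These conditions are closed, which proves finiteness.
\end{proof}
\end{num}

\section{Steps of the proof}\label{sec:steps}

\begin{num}\label{num:inputs}
{\em The Langlands functor.} We use the following results.

\smallskip\noindent
(L1) The category of $\mathcal D$-modules on $\Y'$ is equivalent to $\mathrm{IndCoh}_{\mathrm{Nilp}}$ of the derived stack of local systems \cite{GLC5}. The Hecke functors correspond to tensoring by tautological bundles. The composite $\LL$ of the equivalence with the projection to quasi-coherent complexes sends compact objects to coherent complexes. Its amplitude is bounded on the right \cite{GLC1}.

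\smallskip\noindent
(L2) Direct images from the irreducible locus correspond to cuspidal $\mathcal D$-modules \cite{GLC4}. These are clean extensions from a fixed open substack that is quasi-compact on each component \cite[Proposition 1.4.6]{DG}.

\smallskip\noindent
(L3) Hecke eigensheaves have nilpotent singular support and regular singularities \cite[14.4.3, 16.5.6]{AGKRRV}. On $\mathcal D$-modules with nilpotent singular support, a shift of $\LL$ is t-exact \cite{FR}, \cite[\S2]{GLC1}. We absorb that shift into $\LL$.

\smallskip
Let $e:\mathrm{Spec}\,\CC\to\LS$ be the point given by $E$. Define $\Aut_E$ as the eigensheaf corresponding to the projection to $\mathrm{IndCoh}_{\mathrm{Nilp}}$ of the ind-coherent skyscraper $e_*\CC$. For every $\mathcal D$-module $K$ we have
\begin{equation}\label{eqn:fibre}
\RHom(K,\Aut_E)=(e^*\LL K)^\vee .
\end{equation}

\noindent
(L4) For irreducible $E$, the object $\Aut_E$ is a cuspidal perverse sheaf. The first Whittaker coefficient is an equivalence from $E$-eigensheaves to complexes of vector spaces, and it sends $\Aut_E$ to a line \cite{FR,GLC1,GLC5}.

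\smallskip
Two consequences for irreducible $E$ will be needed. First, Verdier duality exchanges the perverse eigensheaves for $E$ and for $E^\theta$. Hence the dual of $\Aut_E$ is $\Aut_{E^\theta}$, and \eqref{eqn:fibre} gives
\begin{equation}\label{eqn:period}
e^*\Q^\gamma\simeq\RGC(\Y^{\sharp,\gamma},f^*\Aut_{E^\theta}).
\end{equation}
Second, let $G_1\to G$ be surjective with central kernel. The pullback of $\Aut_E$ to $\Bun_{G_1}(X')$ is an eigensheaf for the induced local system $E_1$, with the same Whittaker coefficient. So it is a shift of $\Aut_{E_1}$.

\begin{lem}\label{lem:coh}
For a quasi-compact open $\mathcal U\subset\Y^\sharp$, the complex $\LL((f|_{\mathcal U})_!\CC)$ is bounded above with coherent cohomology. The same holds for $\Q^\gamma|_{\LS^{\irr}}$.
\end{lem}
\begin{proof}
We argue as in \cite[\S2.1]{CW}. On a quasi-compact open of $\Y'$, a bounded holonomic complex receives a map from a compact object with cone in arbitrarily low degrees. Indeed, one truncates the simplicial resolution given by a smooth cover. Extension by zero preserves compactness and is right t-exact, so (L1) gives the first claim. By (L2), a large $\mathcal U\subset\Y^{\sharp,\gamma}$ computes $\Q^\gamma$ on the irreducible locus.
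\end{proof}
\end{num}

\begin{num}\label{num:main}
{\em Proof of Main Theorem over $\CC$.} Assume Theorem \ref{the:spec}. By Lemma \ref{lem:lifts}, \'etale locally on the target $i$ is a disjoint union of closed embeddings of smooth schemes. The Koszul resolution gives
\[
e^*\Q^\gamma\simeq\bigoplus_{u\in\mathrm{Lift}(E)/\Gamma}\bigoplus_j\wedge^j\HH^1(X,\As(E,u))^\vee[j-q].
\]
Since $\theta$ commutes with $c$, it matches the admissible lifts and Asai sheaves of $E$ with those of $E^\theta$. So \eqref{eqn:period} computes the period of $\Aut_E$ over $\Y^{\sharp,\gamma}$.

The maximal split central torus $\Gm^z$ of $H$ maps to $D$ by an isogeny. Hence the action map $\Y^\sharp\times B\Gm^z\to\Y$ is a gerbe under a finite group. The pullback of $\mu_H^*\Aut_E$ is $f^*\Aut_E\boxtimes\CC$, by \ref{num:inputs} applied to $G\times\Gm^z\to G$. The K\"unneth formula finishes the proof.

For Corollary \ref{cor:intro}(1), we have $c(h)={}^th^{-1}$. A lift is a nondegenerate pairing on $E\otimes\sigma^*E$ that is symmetric under $\sigma$, and it is unique up to $\Gamma=\Gm$. At $y\in R$ it is a symmetric form, so $u_y$ is split. On $\ad E\simeq E\otimes\sigma^*E$ it acts by minus the exchange of factors. In (2), $c$ is conjugation by an element of square one. Lifts are then descent data, and $\Gamma=\{\pm1\}$ permutes them transitively.
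\end{num}

\begin{num}
{\em Proof of Theorem \ref{the:spec}.} We start from two propositions.

\begin{proposition}\label{pro:hecke}
Let $S$ be an affine scheme of finite type over $\LS$. Each cohomology module of $\Q|_S$ is naturally a $\Gamma$-equivariant module on $S\times_{\LS}\Z$, whose weight decomposition is the one by $\gamma$. The dimensions of the cohomology groups of $e^*\Q^\gamma$ do not depend on $\gamma$.
\end{proposition}

\begin{proposition}\label{pro:amp}
For irreducible $E$, the complex $e^*\Q^\gamma$ lies in degrees $[q-2d,q]$.
\end{proposition}

Take $S$ affine and smooth over $\LS^{\irr}$. By Lemma \ref{lem:coh} and Proposition \ref{pro:amp}, $\Q^\gamma|_S$ is locally a complex of vector bundles in degrees $[q-2d,q]$. By Proposition \ref{pro:hecke} and Lemma \ref{lem:lifts}, its cohomology is supported in codimension at least $2d$. The acyclicity lemma \cite{PS} shows that it has cohomology only in degree $q$. That sheaf has projective dimension at most $2d$, hence depth at least $\dim S-2d$ at closed points.

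The sheaf is a module on the smooth scheme $S\times_{\LS}(\Z/\Gamma)$, which is finite over $S$. The admissible components of this scheme have dimension $\dim S-2d$, and the others are smaller. So the sheaf vanishes on the latter, and it is locally free on the former by the Auslander--Buchsbaum formula. Thus
\begin{equation}\label{eqn:bundle}
\Q^\gamma|_{\LS^{\irr}}\simeq i_*\M^\gamma[-q]
\end{equation}
for a vector bundle $\M^\gamma$ on $\Z^\circ/\Gamma$. Its rank, possibly zero, is locally constant. It does not depend on $\gamma$, since the $\M^\gamma$ are the weight spaces of an equivariant sheaf on a $\Gamma$-torsor. Theorem \ref{the:spec} now follows from the third proposition.

\begin{proposition}\label{pro:rank}
The bundle $\M^0$ has rank one on every component.
\end{proposition}
\end{num}

\section{Hecke symmetry of the period sheaf}\label{sec:hecke}

\begin{num}
{\em The switch.} Let $\mathrm{sw}$ exchange the two bundles in the local Hecke stack. It respects fusion, so it defines an action of $\mathbb Z/2$ on the Satake category by tensor functors. The correspondence for $G\leftarrow B\to T$ that defines the weight functors $F_\nu$ of \cite{MV} is equivariant under $\mathrm{sw}$. This gives involutive monoidal isomorphisms $F_\nu\circ\mathrm{sw}^*\simeq F_{-\nu}$.

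The action therefore comes from an involution of $\Gd$ inverting $\check T$; compare \cite[Proposition VI.12.1]{FS}. It commutes with $\epsilon$, which acts by the dual pinned automorphism \cite{Zh}. Two such involutions are conjugate under $\check T^\epsilon$, so we may take it to be $\theta$. For the Satake sheaves $\IC_V$ we obtain monoidal isomorphisms
\begin{equation}\label{eqn:switch}
(\mathrm{sw}\circ\epsilon)^*\IC_V\simeq\IC_{V^c}
\end{equation}
whose square is the identity.
\end{num}

\begin{num}\label{num:twist}
{\em Twists.} We include a twist, which is needed in \ref{num:general}. The stack $\Y$ has the homotopy type of the space of sections of $BH$ over $X$. We have $\pi_2(BG)=\pi_1(G)$ and $\pi_3(BG)=0$. So the first Chern class identifies the fundamental groupoid of $\Y$ with that of $\RG(X,\pi_1(G))[2]$, where the coefficients are twisted by $\epsilon$. In particular, $\pi_1(\Y^0)$ is abelian.

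Let $L$ be a local system on $X$ for the $\epsilon$-twisted form of $Z(\Gd)$. By Poincar\'e duality it defines a rank-one local system $\mathsf T_L$ on $\Y$, and every rank-one local system on $\Y^0$ arises in this way. A modification of degree $\nu\in\pi_1(G)$ at $x$ adds $\nu[x]$ to the first Chern class. It thus multiplies the stalk of $\mathsf T_L$ by $\nu(L)_x$, compatibly with composition and fusion.

In this section, put $E^\dagger=\sigma^*E^c\otimes\mu^*L^{-1}$. The descent datum of $\mu^*L$ identifies $E^{\dagger\dagger}$ with $E$, and we define {\em $L$-lifts} as before. Put $\cP_L=f_!\mathsf T_L$ and $\Q_L=\LL\cP_L$.
\end{num}

\begin{num}
{\em Proof of Proposition \ref{pro:hecke}.} Let $X^\circ=X'-R-\mu^{-1}(x_0)$. Let $\mathcal C$ classify a point $x\in X^\circ$, two objects $\cG_1,\cG_2$ of $\Y^\sharp$, and an isomorphism between them away from $\mu(x)$. Glue $\mu^*\cG_1$ on $X'-x$ to $\mu^*\cG_2$ on $X'-\sigma x$. This defines $\pi:\mathcal C\to\Y'\times X^\circ$. As $\mu$ is \'etale at $x$, the stack $\mathcal C$ is the pullback of the Hecke stack under $f$. Hence
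\[
\Hk_V\cP_L=\pi_!(\IC_V\otimes\mathsf T_L(\cG_1)).
\]
The involution $(x,\cG_1,\cG_2)\mapsto(\sigma x,\cG_2,\cG_1)$ does not change the glued bundle. Apply it, using \eqref{eqn:switch} and \ref{num:twist}, and then apply $\LL$. For the universal local system $\mathcal E$, we get horizontal isomorphisms over $X^\circ$
\[
\tau_V:\Q_L\otimes V_{\mathcal E}\longrightarrow\Q_L\otimes V_{\mathcal E^\dagger}.
\]
They are natural in $V$ and involutive. If $V$ has central character $\nu$, then $\tau_V$ shifts $\gamma$ by $\nu|_\Gamma$. This already proves the last assertion of the proposition.

Repeat the construction with two points $x,x'$, where $x'\neq\sigma x$. Over the diagonal the resulting isomorphism is $\tau_{V\otimes V'}$, by fusion. Away from the diagonal the involution is the product of two commuting ones, at $\mu(x)$ and at $\mu(x')$. There the isomorphism equals both $\tau_V(x)\tau_{V'}(x')$ and $\tau_{V'}(x')\tau_V(x)$.

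Let $M$ be a cohomology module of $\Q_L|_S$. The tensor product of $M$ with a vector bundle on $S\times(X^\circ)^2$ has no sections supported over a divisor of $(X^\circ)^2$. So on $M$ we have everywhere
\[
\tau_V(x)\tau_{V'}(x')=\tau_{V'}(x')\tau_V(x),\qquad
\tau_V(x)\tau_{V'}(x)=\tau_{V\otimes V'}(x).
\]

View $\tau_V$ as a map $M\to M\otimes P_V$, where $P_V$ is the projective $\cO(S)$-module of homomorphisms $V_{\mathcal E}\to V_{\mathcal E^\dagger}$ on $S\times X^\circ$. Its contractions with linear forms on the $P_V$ generate a commutative algebra of endomorphisms of $M$. Let $\mathfrak B$ be the quotient through which this algebra acts on a finitely generated submodule. By Tannaka duality, the $\tau_V$ define a horizontal isomorphism $u:\mathcal E\to\mathcal E^\dagger$ over $\mathrm{Spec}\,\mathfrak B\times X^\circ$, with $u^\dagger u=\mathrm{id}$. It extends to $X'$, because a horizontal meromorphic section of a connection without poles has no poles.

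We get a homomorphism to $\mathfrak B$ from the ring of functions on the scheme of $L$-lifts. These homomorphisms are compatible as the submodule grows, and they define the module structure. The rule for the shift of $\gamma$ is the required equivariance. \qed

Taking $S$ to be a point, we also obtain the following.

\begin{corollary}\label{cor:twist}
If $e^*\Q_L\neq0$, then $E$ has an $L$-lift.
\end{corollary}
\end{num}

\section{Amplitude of the period}\label{sec:amp}

\begin{num}
{\em The upper bound.} At an $H$-bundle $\cG$, the codifferential of $\mu_H$ is the first projection from
\[
T^*_{\mu^*\cG}\Y'=\HH^0(X,\ad\cG\otimes\Omega_X)\oplus\HH^0(X,\ad\cG\otimes\K).
\]
So the conormal stack of $\mu_H$ is the stack $\cH$ of $\K$-twisted Higgs $H$-bundles. Let $\mathcal N\subset\cH$ be the nilpotent cone. For $\GL_n$, the next estimate is of the kind proved in \cite{CL}.

\begin{lem}\label{lem:nilp}
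We have $\dim\mathcal N\leq d-z$.
\end{lem}
\begin{proof}
Fix the nilpotent orbit $O$ of the Higgs field $\phi$ at the generic point. Its Jacobson--Morozov parabolic extends over $X$, and filters $\ad\cG$ by subbundles $\fg_{\geq j}$ with quotients $\fg_j$. Such data form countably many families, with deformation complex $\fg_{\geq0}\to\fg_{\geq2}\otimes\K$. This map is generically surjective, so $\mathbb H^2=0$. Each family therefore has dimension
\[
-\chi(\fg_0)-\chi(\fg_1)+\deg\K\cdot\operatorname{rk}\fg_{\geq2}.
\]
We have $\deg\fg_0=0$. The map $\ad\phi:\fg_1^\vee=\fg_{-1}\to\fg_1\otimes\K$ is generically bijective, so $-2\deg\fg_1\leq\deg\K\cdot\operatorname{rk}\fg_1$. Finally,
\[
\dim O=\operatorname{rk}\fg_1+2\operatorname{rk}\fg_{\geq2}=\dim G-\operatorname{rk}\fg_0-\operatorname{rk}\fg_1.
\]
So the dimension is at most $N+\frac r4\dim O\leq N+\frac r2|\Phi^+|$.
\end{proof}

\begin{lem}\label{lem:upper}
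Let $F$ be a perverse sheaf with nilpotent singular support on an open substack of $\Y'$. Let $\mathcal U\subset\Y^\sharp$ be a quasi-compact open mapping to that substack. Then $\HH^j_{\mathrm c}(\mathcal U,f^*F)=0$ for $j>q$.
\end{lem}
\begin{proof}
Let $\Lambda\subset T^*\Y'$ be the global nilpotent cone. The stalk of $F$ at a point $\cG'$ lies in degrees at most $\dim\Lambda_{\cG'}-N'$. Indeed, on a smooth chart a general slice of dimension $\dim\Lambda_{\cG'}$ through the point is noncharacteristic. The restriction to it is perverse after shifting by its codimension.

Let $\Sigma$ be a component of the support of the $j$-th cohomology sheaf of $\mu_H^*F$, of dimension $\delta$. Take $\cG$ general in $\Sigma$ and $\cG'=\mu^*\cG$. As $\Lambda$ is isotropic \cite{Gi}, the image of $\Lambda_{\cG'}$ in $T^*_\cG\Y$ is conormal to $\Sigma$. It thus has dimension at most $N-\delta$. The fibre over $0$ is the fibre of $\mathcal N$ over $\cG$, which has dimension at most $d-z-\delta$. Since $\Lambda_{\cG'}$ is a closed cone, $\dim\Lambda_{\cG'}\leq N+d-z-2\delta$.

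It follows that $j+2(\delta+z)\leq q$. The preimage of $\Sigma$ in $\Y^\sharp$ has dimension $\delta+z$, and the lemma follows.
\end{proof}
\end{num}

\begin{num}\label{num:vin}
{\em A compactification.} The lower bound requires a comparison of $\mu_{H!}\CC$ with $\mu_{H*}\CC$. The following construction also works over a base on which $2$ is invertible.

Let $I$ be the set of simple roots. The Vinberg monoid $\Vin$ has unit group $(G\times T)/Z(G)$. It maps to $\mathbb A^I$ by $[h,t]\mapsto(\alpha(t))_{\alpha\in I}$, with a section $\mathfrak s$ extending $t\mapsto[t^{-1},t]$. The map $(h,h',a)\mapsto h\mathfrak s(a)h'$ from $G\times G\times\mathbb A^I$ is smooth, with open image $\Vin^\circ$. The stack $\mathrm{VinBun}$ classifies two $G$-bundles on $X'$ and a section $\varphi$ of the associated twist of $\Vin$ that lies generically in $\Vin^\circ$. Its quotient by $T$ is proper over $\Y'\times\Y'$. See \cite{Sch}, \cite[Appendix C]{Wa} and \cite[\S6]{GR}.

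Put $t^*=\epsilon w_0(t)^{-1}$, and let $T^*$ be the fixed subgroup. The formula $\iota[h,t]=[\epsilon(h)^{-1},t^*]$ extends to an anti-involution of $\Vin$. Let $\widetilde\Y$ classify the points $(\cG,\sigma^*\cG^\epsilon,\varphi)$ of $\mathrm{VinBun}$ with $\iota(\sigma^*\varphi)=\varphi$. Put
\[
\overline\mu:\overline\Y=\widetilde\Y/T^*\longrightarrow\Y'.
\]
This map is proper. Indeed, the condition that $\varphi$ be fixed up to $T$ is closed. On that closed locus, the obstruction to rescaling $\varphi$ to a fixed section lies in the finite group $\HH^1(\langle*\rangle,T)$.

The fibre of $\widetilde\Y$ over $1\in\mathbb A^I$ is the stack $\Y^+$ of all $\sigma\epsilon$-equivariant bundles. It contains $\Y$ and the $\Y_\kappa$ as open and closed substacks. The map $j:\Y^+\to\overline\Y$ is a torsor over its open image, under
\[
Z^*=\{\zeta\in Z(G):\zeta\epsilon(\zeta)=1\}.
\]

\begin{lem}\label{lem:boundary}
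Let $K$ be one of the following complexes on $\overline\Y$:

(i) the cone of $j_!\CC\to j_*\CC$, where $k=\CC$ and $G$ is semisimple;

(ii) the vanishing cycles of $j_!\EL$, where $k$ has characteristic $p$ and the cover has been lifted to the Witt vectors.

Then $\RGC(\Y',\overline\mu_*K\otimes F)=0$ for every cuspidal perverse sheaf $F$.
\end{lem}
\begin{proof}
In both cases $K$ is supported on the boundary. Its pullback to $\widetilde\Y$ is built from the base change of $T^*\to\mathbb A^I$, by operations that commute with smooth pullback. We work over one component of $\Y'$, where $F$ has quasi-compact support.

The $T^*$-orbits in the fixed subspace of $\mathbb A^I$ are represented by the characteristic functions $a_P$ of the $*$-stable subsets of $I$. Here $P=MU$ is the standard parabolic of the subset. By base change it suffices to prove the vanishing on the fibre of $\widetilde\Y$ over $a_P$, for $P\neq G$.

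The fibre of $\Vin^\circ$ over $a_P$ is $(G\times G)/(P\times_MP^-)$. Let $\mathrm{pr}$ be its projection to $G/P$. Let $\overline M\subset\Vin$ be the closure of the set of $v$ with $\mathrm{pr}(v)=\mathrm{pr}(\iota v)=P$. It is stable under $\iota$ and under $v\mapsto hv\iota(h')$ for $h,h'\in P$, and $U\times U$ acts trivially on it.

A point over $a_P$ determines a $P$-reduction of $\cG$, first generically and hence everywhere. For this reduction, $\varphi$ takes values in the twist of $\overline M$. Fixing the degree of the reduction gives locally closed strata, which are the fixed loci in the defect strata of \cite[\S3]{Sch}. The twist of $\overline M$ depends only on the induced $M$-bundle. So each stratum has the form $\Bun_P(X')\times_{\Bun_M(X')}\mathcal T$ for some stack $\mathcal T$.

Let $\mathcal F$ be the fibre over a point $(\cG_M,\varphi)$ of $\mathcal T$. Cuspidality gives $\RGC(\mathcal F,F)=0$. It remains to show that $K$ has constant cohomology sheaves on $\mathcal F$.

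Choose $x\notin R$ with $\varphi(x)\in\Vin^\circ$, and trivialize $\cG_M$ on the formal disc at $x$. Unipotent torsors on $X'-x$ are trivial. So $\mathcal F$ is obtained from its split point by regluing at $x$ with loops in $U$. More precisely, it is the quotient by a connected unipotent group of an affine space $\mathbb A$ of products of root elements with poles of bounded order. We show that $K$ is constant on $\mathbb A$.

Let $\widetilde\Y^\infty$ classify points of $\widetilde\Y$ with trivializations on the discs at $x$ and $\sigma x$ in which $\varphi=\mathfrak s(a)$ near $x$. It is the limit of stacks $\widetilde\Y^m$ of finite level. These are smooth over $\widetilde\Y$, with smooth surjective transition maps. The split point of $\mathcal F$ lifts to a point $w\in\widetilde\Y^\infty$ with the chosen trivialization at $x$.

For a positive root $\alpha$, the root subgroup $n_\alpha$ satisfies
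\[
n_\alpha(b)\,\mathfrak s(a)=\mathfrak s(a)\,n_\alpha(a^\alpha b).
\]
So for $n\in\mathbb A$ we have $n\,\mathfrak s(a)=\mathfrak s(a)\,n_a$, where $n_a$ is polynomial in $a$ and $n_{a_P}=1$. Reglue $\cG$ by $n$ at $x$ and by $\iota(n_a)^{-1}$ at $\sigma x$. Then $\varphi$ stays regular at $x$, and by symmetry at $\sigma x$. This defines an automorphism of $\widetilde\Y^\infty\times\mathbb A$ over $\mathbb A^I\times\mathbb A$.

Near $w$, its composite with the projection to $\widetilde\Y$ factors through a map $h:\widetilde\Y^m\times\mathbb A\to\widetilde\Y$ for large $m$. The map $h$ is smooth, since the projections from $\widetilde\Y^\infty$ are formally smooth and the one to $\widetilde\Y^m$ is surjective. As $h$ lies over $\mathbb A^I$, the complex $h^*K$ is pulled back from $\widetilde\Y^m$. On $\{w\}\times\mathbb A$, the map $h$ is the uniformization of $\mathcal F$. This proves the constancy.
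\end{proof}
\end{num}

\begin{num}\label{num:amp}
{\em Proof of Proposition \ref{pro:amp}.} Lemma \ref{lem:upper} and \eqref{eqn:period} give the upper bound. For the lower bound, suppose first that $G$ is semisimple. By Lemma \ref{lem:boundary}(i) and \eqref{eqn:fibre}, we have $e^*\Q=e^*\LL(\mu_{H*}\CC)$. The map $e$ is finite, and it lands in the smooth locus, which has dimension $2N'$. So $e^!=e^*[-2N']$, and
\[
e^*\Q=\RHom(\Aut_E,\mu_{H*}\CC)[2N']=\RGC(\Y,\mu_H^*\Aut_E)^\vee[2N'-2N].
\]
By Lemma \ref{lem:upper}, this lies in degrees at least $-q-2N'+2N=q-2d$.

For general $G$ we may take $\gamma=0$, by Proposition \ref{pro:hecke}. Let $C$ be the connected center of $H$. Let $\mathcal J$ classify $C$-bundles in the neutral component, with a trivialization at $x_0$ of the induced $D$-bundle. It is a finite gerbe over an abelian variety of dimension $d-d_0$. The isogeny $H_0\times C\to H$ gives a map
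\[
\rho:\Y_0\times\mathcal J\longrightarrow\Y^{\sharp,0},
\]
which is a finite gerbe followed by a finite \'etale cover. By \ref{num:inputs},
\begin{equation}\label{eqn:product}
\rho^*f^*\Aut_{E^\theta}\simeq\mu_{H_0}^*\Aut_{E_0^\theta}\boxtimes\mathsf A\,[N'-N'_0],
\end{equation}
where $\mathsf A$ is a rank-one local system pulled back from $\Bun_C^0$. Since $\CC$ is a summand of $\rho_*\CC$,
\begin{equation}\label{eqn:summand}
e^*\Q^0\ \text{ is a direct summand of }\ e_0^*\Q_0\otimes\RG(\mathcal J,\mathsf A)[N'-N_0'].
\end{equation}
We have $q-q_0=2(d-d_0)-(N'-N'_0)$, so the latter complex lies in degrees $[q-2d,q]$. \qed
\end{num}

\section{Reduction to opers}\label{sec:opers}

Until \ref{num:general}, the group $G$ is semisimple and simply connected. Then $\Y=\Y^\sharp$ is connected and $\Gd$ is adjoint. We bound the number of components of $\Z^\circ$, and then find that many on which the rank is one.

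\begin{num}\label{num:hitchin}
{\em Hitchin fibrations.} The base $A$ of the Hitchin map $\cH\to A$ is a sum of spaces of sections of line bundles on $X$. Their degrees are $d_i(g'-1)\geq2g$, where the $d_i$ are the degrees of $G$. By Riemann--Roch,
\[
\dim A=b:=N'-d=N+\tfrac r2\dim B.
\]
The line bundles are globally generated. So a general $a\in A$ is transverse to the discriminant and avoids it over $\mu(R)$. Its cameral curve $\widetilde X\to X'$ is smooth. Since $\deg\Omega_{X'}>0$, it is connected and every reflection has a fixed point on it. It is Galois over $X$ with group $W'=W\rtimes\langle\sigma\rangle$.

We recall the abelianization for such $a$ from \cite{DoG} and \cite[\S4]{Ng2}. All Higgs fields with characteristic $a$ are everywhere regular. The fibre $\cH_a$, if nonempty, is a torsor under $\Bun_J$, where $J$ is the regular centralizer. The sections of $J$ are the $W'$-equivariant maps $\widetilde X\to T$ on which each root $\alpha$ equals $1$ at the fixed points of $s_\alpha$. The stack $\Bun_J$ is smooth and proper, with Lie algebra $\HH^1(\widetilde X,\cO\otimes\mathfrak t)^{W'}$.

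We also use a fact from \cite[\S6]{Ng1}. Let $J$ be a smooth commutative affine group scheme on $X$ whose generic fibre is a torus split by $\widetilde X$, with cocharacter lattice $\Lambda$. Then the coinvariants $\Lambda_{W'}$ surject onto $\pi_0(\Bun_J)$, and the Kottwitz invariants of local sections of $J$ map to zero. If an inertia element sends $\nu$ to $-\nu$, the section $\nu(-1)$ has invariant $\nu$, as one sees in the ramified norm-one torus. In our case $\alpha^\vee(-1)$ is a local section at a fixed point of $s_\alpha$. So all coroots map to zero, and $\Bun_J$ is connected.

Let $V$ be an irreducible representation of $G$ whose weights form one $W$-orbit. {\em If $r>0$, we take $V$ trivial.} For $x\in X'$, write $V_x$ for the associated vector bundle on $\Y'$ and for its pullbacks. After a choice of coordinate at $x$, the Higgs field gives an endomorphism $\phi(x)$ of $V_x$ on $\cH$.

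\begin{lem}\label{lem:functions}
(1) The stack $\cH$ is an integral local complete intersection of the expected dimension $N'$, and $\HH^0(\cH,\cO)=\cO(A)$.

(2) For general $x$, the $\cO(A)$-module $\HH^0(\cH,\End V_x)$ is finitely generated and torsion-free. Its quotient by $\cO(A)[\phi(x)]$ is torsion.
\end{lem}
\begin{proof}
(1) By scaling and Lemma \ref{lem:nilp}, all Hitchin fibres have dimension at most $d$. The virtual dimension of $\cH$ is $\deg\K\cdot\dim G=N'=b+d$. So $\cH$ is a local complete intersection, flat over $A$. Its image is open, stable under scaling and contains $0$, so it is all of $A$. The general fibre is smooth, proper and connected, and (1) follows.

(2) We may assume $r=0$, so $g\geq2$. Fix a general $a$ and a point $\tilde x\in\widetilde X$ over $x$. On $\cH_a\simeq\Bun_J$, the bundle $\End V_x$ is a sum of multiplicative line bundles $\mathcal L_{\beta,\tilde x}$. Here $\beta$ runs through the differences of weights of $V$. Such a line bundle has a nonzero section only if it is trivial.

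Suppose that $\mathcal L_{\beta,\tilde x}$ is trivial for infinitely many $\tilde x$. By the seesaw theorem, $\beta:\Bun_J\to\mathrm{Pic}(\widetilde X)$ is constant. Then $\beta$ is killed by every $W'$-map $\mathfrak t^*\to\HH^1(\widetilde X,\cO)$. Since $g\geq2$, Riemann--Roch shows that every irreducible representation of $W'$ occurs in the target. So $\beta=0$.

Thus $h^0(\cH_a,\End V_x)=\dim V$ for general $x$ and $a$. The eigenvalues of $\phi(x)$ are generically distinct, so its first $\dim V$ powers form a basis over the generic point of $A$. Taking traces against these powers embeds the module into $\cO(A)^{\dim V}$, by (1).
\end{proof}

\begin{lem}\label{lem:components}
The stack $\Z^\circ$ has at most $|Z^*|$ components if $r=0$, and at most one if $r>0$.
\end{lem}
\begin{proof}
Let $\cB$ classify $\Gd$-bundles on $X'$ with a $\sigma c$-equivariant structure that is split on $R$. It is smooth, of dimension $b$ by Riemann--Roch. Its cotangent stack classifies invariant Higgs fields. Since $c$ acts as $-\epsilon$ on $\check\fg/\!/\Gd$, the stack $T^*\cB$ maps to the analogue $\check A$ of $A$ for $\Gd$. This space also has dimension $b$.

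The fibre over $0$ is isotropic, because it maps to the global nilpotent cone of $\Bun_{\Gd}(X')$ compatibly with the Liouville forms. Hence all fibres of $T^*\cB\to\check A$ have dimension at most $b$.

The stack $\Z^\circ$ is smooth of dimension $2b$, by Lemma \ref{lem:lifts}. Its nonempty fibres over $\cB$ are open subsets of torsors under the fibres of $T^*\cB$. Suppose the generic point of a component of $\Z^\circ$ maps to $\xi\in\cB$. Then the closure of $T^*_\xi\cB$ has dimension at least $2b$. It is therefore a component of $T^*\cB$ of dimension exactly $2b$, and it dominates $\check A$. It determines $\xi$, and hence the original component. So it suffices to bound the number of components of a general fibre of $T^*\cB\to\check A$.

Two points of such a fibre differ by an equivariant torsor under the regular centralizer on $X'$. Here $\sigma$ acts on $\check T$ through $c$. At points of $R$ this action is inversion, so $\HH^1(\langle\sigma\rangle,\check T)=0$ and the torsor is locally trivial over $X$. The fibre is thus empty or a torsor under $\Bun_{\check J}$, where $\check J$ is the group scheme of invariant sections.

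As above, $\pi_0(\Bun_{\check J})$ is a quotient of the coinvariants $\pi_1(\Gd)_c$, which form the character group of $Z^*$. If $r>0$, the inertia at a point of $R$ acts by $-1$, and every $\nu(-1)$ is a local section there. In that case $\Bun_{\check J}$ is connected.
\end{proof}
\end{num}

\begin{num}
{\em Sections of the period sheaf.} Let $\omega^{1/2}$ be the square root of the canonical bundle of $\Y'$. Its pullback to $\Y$ is the canonical bundle of $\Y$. Indeed, line bundles on $\Y$ are determined by their level on an affine Grassmannian \cite{He}, and each of the two points upstairs contributes the critical level.

Fix a general $x$. Put $\mathcal V=V_x^\vee\otimes V^\epsilon_{\sigma x}$, so that $\mu_H^*\mathcal V=\End V_x$. The induced $\mathcal D$-module
\[
\Delta=(\mathcal V\otimes\omega^{1/2})\otimes_\cO\mathcal D
\]
is the localization of two critical-level Weyl modules, placed at $x$ and $\sigma x$. By \cite{FG} and the compatibility with localization \cite[Diagram (18.14)]{GLC2}, it corresponds under (L1) to a shift of $\pi_*\cO_{\Op}$. Here $\Op$ is the affine derived scheme of monodromy-free opers on $X'$ with prescribed coweights $\lambda,\lambda'$ at $x,\sigma x$, regular elsewhere. The coweights are minuscule or zero, and $\pi$ takes the underlying local system. The Feigin--Frenkel center at $x$ acts on $\Delta$ through functions on $\Op$.

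\begin{lem}\label{lem:oper}
The local systems in the image of $\pi$ are irreducible and have no nontrivial automorphisms.
\end{lem}
\begin{proof}
For the oper reduction, the line bundle of a simple root $\alpha$ has degree $2g'-2-\langle\alpha,\lambda+\lambda'\rangle$. This is positive, since either $\lambda=\lambda'=0$ or $g'\geq3$. So the oper reduction is the Harder--Narasimhan reduction, and automorphisms preserve it. Opers for an adjoint group have no nontrivial automorphisms.

A horizontal parabolic reduction would give a horizontal line subbundle, of degree zero, in the cone of highest weight vectors of a nontrivial irreducible representation. Its leading term for the oper filtration lies in that cone and is killed by a principal lowering operator. It is therefore a lowest weight vector. So the line maps nontrivially to the lowest weight quotient, which has negative degree. This is impossible.
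\end{proof}

Let $\cP_*=\mu_{H*}\CC[N]$, viewed as a left $\mathcal D$-module, and put
\[
\mathsf M=\HH^0(\Y',\mathcal V\otimes\omega^{1/2}\otimes_\cO\cP_*).
\]
By Verdier duality and Lemma \ref{lem:oper}, there are integers $j,j'$ and isomorphisms of modules over $\HH^0(\Op,\cO)$
\begin{equation}\label{eqn:oper}
\mathsf M\simeq\mathrm{Ext}^j(\mu_{H!}\CC,\Delta)\simeq\HH^{j'}(\Op,\pi^*\Q^\vee).
\end{equation}
In particular $\mathsf M$ is coherent on $\Op$, since $\Q$ is perfect on $\LS^{\irr}$.

\begin{lem}\label{lem:cyclic}
The identity of $V_x$ defines an element $\mathbf1\in\mathsf M$. At some closed point of $\Op$, the fibre of $\mathsf M$ is one-dimensional and is spanned by $\mathbf1$.
\end{lem}
\begin{proof}
On a smooth chart of $\Y'$, filter the relative de Rham complex computing $\cP_*$ by order. The associated graded complex is the Koszul complex of the conormal stack. It is a resolution by Lemma \ref{lem:functions}(1), and $\mu_H$ is affine. So $\cP_*$ is a single $\mathcal D$-module, and $\mathrm{gr}(\omega^{1/2}\otimes\cP_*)$ is the direct image of $\cO_\cH$. The lowest step of the filtration supplies $\mathbf1$.

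Since $\cH$ is integral, a section has the same order on all quasi-compact opens that meet the image of $\mu_H$. The induced filtration on $\mathsf M$ is therefore exhaustive, and
\[
\mathrm{gr}\,\mathsf M\subset\HH^0(\cH,\End V_x).
\]

The center acts by differential operators on $\mathcal V\otimes\omega^{1/2}$. The Taylor coefficients at $x$ of the invariant polynomials of $\phi$ occur as scalar symbols \cite{BD}. Choose finitely many of these operators whose symbols are homogeneous coordinates on $A$. They generate a polynomial algebra $\mathfrak C$ with $\mathrm{gr}\,\mathfrak C=\cO(A)$.

We also use the quadratic Sugawara operator $S_{-1}$. On the top of the Weyl module it acts as a nonzero multiple of $\sum_aJ^a_{-1}J^a_0$, for an orthonormal basis $J^a$ of $\fg$. So it has order one, and its symbol is a nonzero multiple of $\phi(x)$.

Let $\mathsf M'=\mathfrak C[S_{-1}]\mathbf1$. Then $\mathrm{gr}\,\mathsf M'$ contains $\cO(A)[\phi(x)]$. By Lemma \ref{lem:functions}(2), $\mathsf M$ is a nonzero torsion-free finite $\mathfrak C$-module. Moreover $\mathrm{gr}(\mathsf M/\mathsf M')$ is a finite torsion module, so $\mathsf M/\mathsf M'$ is $\mathfrak C$-torsion by comparison of growth. Thus $\mathsf M$ becomes nonzero and generated by $\mathbf1$ after one element of $\mathfrak C$ is inverted. The lemma follows.
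\end{proof}
\end{num}

\begin{num}\label{num:sc}
{\em Proof of Proposition \ref{pro:rank}: simply connected groups.} Let $E$ be the local system at the point given by Lemma \ref{lem:cyclic}. It has no nontrivial automorphisms, so $i$ is a closed embedding near $E$. By \eqref{eqn:bundle}, $\Q$ is locally a shift of $\cO_{\Z^\circ}^{\oplus m}$. By \eqref{eqn:oper}, $\mathsf M$ is then locally a sum of $m$ copies of one module. Its fibre is a line, so $E$ has an admissible lift and $m=1$. If $r>0$, Lemma \ref{lem:components} completes the proof.

Let $r=0$. The group $Z^*$ acts on $\Y$ over $\Y'$ by multiplying the descent datum. It therefore acts on $\Q$ and $\mathsf M$, compatibly with \eqref{eqn:oper}. In the component just found, the local systems without nontrivial automorphisms form a connected open set. There $\Q$ is a shifted line bundle, so $Z^*$ acts by a single character.

That character can be read off from $\mathbf1$. Multiplying the descent datum by $\zeta$ multiplies the identification $V^\epsilon_{\sigma x}\simeq V_x$ by the scalar $\zeta|_V$. So, up to inversion and a fixed character independent of $V$, it is the central character of $V$ restricted to $Z^*$.

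Every character of $Z(G)$ is the central character of one of our representations $V$. We thus obtain $|Z^*|$ distinct components of rank one. By Lemma \ref{lem:components} there are no others. We have also shown that the local systems without nontrivial automorphisms are dense in $\Z^\circ$.
\end{num}

\begin{num}\label{num:general}
{\em Proof of Proposition \ref{pro:rank}: reductive groups.} By \ref{num:sc} and Lemma \ref{lem:lifts}(3), the points $(E,u)$ for which $E_0$ has no nontrivial automorphisms are dense in $\Z^\circ$. Fix such a point. Then $E_0$ has a unique lift, and the lifts of $E$ form one $\Gamma$-orbit. The rank at this point is $\dim\HH^q(e^*\Q^0)$, which is at most one by \eqref{eqn:summand}.

It remains to show that $e^*\Q^0\neq0$. By \eqref{eqn:product} and \ref{num:sc},
\[
\RGC\big(\Y^{\sharp,0},f^*\Aut_{E^\theta}\otimes\rho_*(\CC\boxtimes\mathsf A^{-1})\big)\neq0 .
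\]
The second factor is pulled back from a local system on $\Y^0$. By \ref{num:twist}, it is an iterated extension of local systems $\mathsf T_L$. Hence $e^*\Q_L^0\neq0$ for some $L$, and Corollary \ref{cor:twist} gives an $L$-lift $u'$ of $E$.

The lifts $u$ and $u'$ agree on $E_0$, so $u'u^{-1}$ is a horizontal trivialization of $\mu^*L^{-1}$. Since both lifts are involutive, this trivialization descends to $X$. So $L$ is trivial and $e^*\Q^0\neq0$. \qed
\end{num}

\section{Change of type at the ramification points}\label{sec:types}

\begin{num}
{\em A correspondence.} We keep the hypotheses of Theorem \ref{the:types}. Up to conjugacy, $\kappa_y=\lambda_y(-1)$ for a dominant coweight with $\langle\alpha,\lambda_y\rangle\leq2$ for all roots. To see this, move $\lambda_y/2$ into the fundamental alcove. The centralizer $G_y$ of $\kappa_y$ is connected, and its Weyl group is the stabilizer of $\kappa_y$ in $W$.

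Put $\Y_1=\Y^\sharp$ and $\Y_2=\Y_\kappa^\sharp$. Choose a coordinate $t$ at each $y\in R$ with $\sigma t=-t$. Let $\mathcal W$ classify equivariant modifications between objects of $\Y_1$ and $\Y_2$ that are equivariantly isomorphic to $t^{\lambda_y}$ near each $y$. The projections $w_l:\mathcal W\to\Y_l$ are smooth and proper. The fibres of $w_1$ are products of flag varieties of $G$ of types $\lambda_y$. Those of $w_2$ are the corresponding products for the $G_y$. Their Euler characteristics satisfy
\[
\chi_1/\chi_2=m(\kappa).
\]

The stack $\mathcal W$ is closed in the pullback to $\Y_l$ of the Hecke stack, and it lies in the open Schubert cell. Let $\mathcal N_l$ be its normal bundle. Seen from the first and the second bundle, the tangent space of the cell at $y$ is spanned respectively by
\[
\fg_\alpha t^j\quad(0\leq j<\langle\alpha,\lambda_y\rangle),\qquad
\fg_{-\alpha}t^{-j}\quad(0<j\leq\langle\alpha,\lambda_y\rangle).
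\]
The terms with $j$ even give the relative tangent bundle of $w_l$, and those with $j$ odd give $\mathcal N_l$. So $\mathcal N_1$ has the same weights as the relative cotangent bundle of $w_2$, and likewise with the indices exchanged. Therefore
\begin{equation}\label{eqn:euler}
\int_{w_2}c_{\mathrm{top}}(\mathcal N_1)=\pm\chi_2,\qquad\int_{w_1}c_{\mathrm{top}}(\mathcal N_2)=\pm\chi_1 .
\end{equation}
\end{num}

\begin{num}
{\em Proof of Theorem \ref{the:types} over $\CC$.} Let $\cP_l$ be the $!$-direct image of $\CC[\dim\Y_l]$ on $\Y'$. Let $\Hk_1$ and $\Hk_2$ be the Hecke functors at $R$ for $V=\boxtimes_yV_{\lambda_y}$ and for $V^\vee$. Restriction to $\mathcal W$, followed by integration along $w_2$ or $w_1$, gives maps
\[
\mathsf r_1:\Hk_1\cP_1\to\cP_2,\qquad\mathsf r_2:\Hk_2\cP_2\to\cP_1 .
\]
The self-duality of $\IC_V$ makes the two Hecke functors adjoint on both sides. Let $\mathsf g_1:\cP_2\to\Hk_1\cP_1$ and $\mathsf g_2:\cP_1\to\Hk_2\cP_2$ be adjoint to $\mathsf r_2$ and $\mathsf r_1$.

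On the open cell, the unit of adjunction is the Gysin map of the diagonal. By base change and composition of Gysin maps, $\mathsf g_l$ is pullback to $\mathcal W$ followed by the Gysin map of its embedding. So \eqref{eqn:euler} gives $\mathsf r_1\mathsf g_1=\pm\chi_2$ and $\mathsf r_2\mathsf g_2=\pm\chi_1$. In particular, $\cP_2$ is the summand of $\Hk_1\cP_1$ cut out by the idempotent $\mathsf e=\pm\chi_2^{-1}\mathsf g_1\mathsf r_1$.

Apply $\LL$, one component at a time. By Theorem \ref{the:spec}, $\mathsf e$ becomes an idempotent of $i_*(\M^\gamma\otimes V_{\mathcal E,R})$, where $V_{\mathcal E,R}$ is the tautological bundle of $V$ at $R$. By \ref{num:general}, $i$ is generically an embedding. So $\mathsf e$ is linear over the functions on $\Z^\circ/\Gamma$, first generically and then everywhere by torsion-freeness. Its image is the direct image of a vector bundle, whose rank is the trace of $\mathsf e$.

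Each of our two adjunctions agrees up to a scalar with the duality between $V$ and $V^\vee$, since $V$ is irreducible. By the Lefschetz--Verdier formula, the unit of one followed by the counit of the other is the Euler characteristic $\pm\dim V$ of $\IC_V$. So the two scalars agree up to sign. It follows that the trace of $\mathsf g_1\mathsf r_1$ over $V$ is $\pm\mathsf r_2\mathsf g_2=\pm\chi_1$. The rank is therefore $\chi_1/\chi_2=m(\kappa)$. We conclude by taking fibres as in \ref{num:main}. \qed
\end{num}

\section{Passage to reducible local systems}\label{sec:red}

\begin{num}
{\em Two estimates.} We keep the hypotheses of Theorem \ref{the:red}. Then $\Z^\circ=\Z^{\irr}$.

\begin{lem}\label{lem:connective}
The complex $\Q$ lies in degrees at most $q$ on all of $\LS$.
\end{lem}
\begin{proof}
For any $E$, (L3) and \eqref{eqn:fibre} show that $\Aut_E$ has nilpotent singular support and lies in degrees $\geq0$. Over a quasi-compact open, its cohomology modules are unions of perverse sheaves. Let $K=(f|_{\mathcal U})_!\CC$ with $\mathcal U$ quasi-compact. The dual form of Lemma \ref{lem:upper} gives $\mathrm{Ext}^j(K,\Aut_E)=0$ for $j<-q$. By \eqref{eqn:fibre}, Lemma \ref{lem:coh} and Nakayama's lemma, $\LL K$ lies in degrees at most $q$. Now pass to the colimit over $\mathcal U$.
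\end{proof}

\begin{lem}\label{lem:codim}
The complement of $\Z^{\irr}$ has codimension at least $2$ in every irreducible component of $\Z$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:lifts}(3) we may take $G$ simply connected. We may also assume that $\epsilon$ permutes its simple factors transitively. Every component of $\Z$ has dimension at least the virtual dimension $2b$. We use the notation from the proof of Lemma \ref{lem:components}.

Let $\check A'\subset\check A$ be the closed cone of characteristics that come, over $X'$, from a proper Levi subgroup. Over a point of $\cB$, the reducible connections form a closed subset of an affine space, whose asymptotic cone has the same dimension. A point of that cone is a limit $\phi=\lim t\nabla_t$, where $\nabla_t$ preserves a parabolic reduction. By properness of the flag variety, this reduction has a limit at the generic point of $X'$, and $\phi$ preserves the limit. So $\phi$ lies over $\check A'$. Hence
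\[
\dim(\Z-\Z^{\irr})\leq b+\dim\check A' .
\]

It suffices to find a plane in $\check A$ that meets $\check A'$ only in $0$. Suppose $G$ is simple with Coxeter number $h$, and set all basic invariants to zero except the one of degree $h$. That invariant is a section of a line bundle of degree $m=h(2g-2)$. At a simple zero, the monodromy of the cameral cover is a Coxeter element. So a section with a simple zero lies outside $\check A'$.

The linear system has dimension $m-g$. Its members without simple points are supported on at most $m/2$ points, and fixing the divisor class is a nontrivial condition on these points. So they form a family of dimension at most $m/2-1$. Its codimension is at least $(h-1)(g-1)\geq2$, and a general pencil avoids it. If $\epsilon$ exchanges two factors, the same argument applies to one factor on the curve $X'$, which has genus at least $3$.
\end{proof}
\end{num}

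\begin{num}
{\em Proof of Theorem \ref{the:red}.} By \eqref{eqn:fibre}, $\RG(\Y^{\sharp,\gamma},f^!\Aut_E)$ is dual to $e^*\Q^\gamma$. It is bounded below, and $\Y^\sharp\to\Y$ is a torsor under a torus. So it vanishes exactly when $\RG(\Y^\gamma,\mu_H^!\Aut_E)$ does. By Proposition \ref{pro:hecke}, the vanishing does not depend on $\gamma$, and it holds if $E$ has no lift.

Conversely, let $u$ be a lift of $E$. Take an affine smooth chart $S\to\LS$ through $E$, and let $\M$ be the cohomology of $\Q|_S$ in degree $q$. It is a quasi-coherent sheaf on $Z=S\times_{\LS}\Z$. By Theorem \ref{the:spec}, it is a line bundle on the irreducible locus $\jmath:Z^{\irr}\hookrightarrow Z$.

By Lemma \ref{lem:codim}, the underived direct image $\jmath_*\jmath^*\M$ is coherent. The image of $\M$ in it is thus a coherent quotient of $\M$, with support all of $Z$. So the fibre of $\M$ at $(E,u)$ is nonzero. By Lemma \ref{lem:connective}, $\HH^q(e^*\Q)$ is the fibre at $E$ of the $\cO_S$-module $\M$, and it surjects onto the fibre at $(E,u)$. Hence $e^*\Q\neq0$. \qed
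\end{num}

\section{Specialization to positive characteristic}\label{sec:charp}

\begin{num}
{\em Characteristic zero.} Over $\CC$, fix an isomorphism $\EL\simeq\CC$. The $\ell$-adic sheaf $\Aut_E$ then gives an eigensheaf with one-dimensional Whittaker coefficient, which is the $\mathcal D$-module $\Aut_E$ by (L4). With the Lefschetz principle, this proves Main Theorem and Theorem \ref{the:types} for $\ell$-adic sheaves in characteristic zero; compare \cite[\S2]{GR}.
\end{num}

\begin{num}
{\em Proof of the remaining cases.} Let $k$ have characteristic $p$. The tame cover $\mu$ lifts to the Witt vectors, and $E$ extends over the lifted curve. We mark the geometric generic fibre by $\eta$. The local system $E_\eta$ has the same monodromy group as $E$. It has the same lifts and local involutions, and the same groups $\HH^1(X,\As)$ by smooth and proper base change. The components of $\Y$ and $\Y_\kappa$ on the two fibres correspond.

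Let $\mathsf P_E$ be Beilinson's projector, the left adjoint of the forgetful functor from $E$-eigensheaves \cite[\S\S13, 15]{AGKRRV}. It is a colimit of Hecke functors, integrated against local systems built from $E$. We use the following results of \cite{GR}.

The nearby cycles functor $\mathrm{Sp}$ is t-exact, commutes with Hecke functors, and preserves the vacuum Poincar\'e sheaf. The category of $E$-eigensheaves is either zero or the category of complexes of vector spaces. It is generated by the cuspidal object $\Aut_E$, which is a shift of the image of the Poincar\'e sheaf under $\mathsf P_E$.

It follows that $\mathrm{Sp}\circ\mathsf P_{E_\eta}=\mathsf P_E\circ\mathrm{Sp}$ and $\mathrm{Sp}\,\Aut_{E_\eta}=\Aut_E$. Since $\mathrm{Sp}$ commutes with duality, the dual of $\Aut_E$ is $\Aut_{E^\theta}$. Both are nonzero by hypothesis.

For a complex $K$ on $\Y'_\eta$, write $\mathsf P_{E_\eta^\theta}K=M\otimes\Aut_{E_\eta^\theta}$ with $M$ a complex of vector spaces. Applying $\mathrm{Sp}$ gives $\mathsf P_{E^\theta}\mathrm{Sp}K=M\otimes\Aut_{E^\theta}$. By adjunction,
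\begin{equation}\label{eqn:sp}
\RHom(K,\Aut_{E^\theta_\eta})\simeq M^\vee\simeq\RHom(\mathrm{Sp}K,\Aut_{E^\theta}).
\end{equation}

Let $K$ be the $!$-direct image of the constant sheaf from a component of $\Y^+_\eta$, and let $K_k$ be its analogue on the special fibre. Since $\overline\mu$ is proper, the cone of $K_k\to\mathrm{Sp}K$ is a summand of the direct image of the complex in Lemma \ref{lem:boundary}(ii). By that lemma we may replace $\mathrm{Sp}K$ by $K_k$ in \eqref{eqn:sp}. The two sides are then dual to the periods of $\Aut_{E_\eta}$ and of $\Aut_E$. So these periods agree, and Main Theorem and Theorem \ref{the:types} follow from characteristic zero. \qed
\end{num}

\end{document}
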